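\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{example}{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The error threshold of the toric code near its quantum critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the toric code in a transverse field corrects independent bit flips at a rate which does not tend to zero as the field approaches its critical value, provided that errors are heralded on a grid containing an arbitrarily small fraction of the qubits. Under this proviso, this proves a prediction of Weinstein and Garratt. We obtain the same conclusion with no proviso for measurements in the direction of the field, and for erasures in the deformed toric code on any planar doubly periodic graph. The proof compares the four homological sectors of the Ising model on the torus, as they are seen by the environment.
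\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The toric code~\cite{Kit} stores two qubits in the ground space of a local Hamiltonian, and protects them against independent errors below a positive threshold~\cite{DKLP}. Its simplest perturbation is the following one~\cite{TWT}. Let $G=(V,E)$ be the square lattice $(\Z/L\Z)^2$, with $L\ge3$. Place a qubit on each edge $e$, with Pauli operators $X_e$ and $Z_e$. For a face $f$ and a vertex $v$, set
\[
A_f=\prod_{e\in\partial f}X_e,\qquad B_v=\prod_{e\ni v}Z_e.
\]
The {\em toric code in a transverse field} $h\ge0$ has Hamiltonian $H-\sum_fA_f$, where
\[
H=-\sum_{v\in V}B_v-h\sum_{e\in E}X_e .
\]
The operators $X_e$ create pairs of anyons, which condense at a critical field $h_c\approx0.328$.

A bit flip, that is, an error $X_e$, creates the same anyons. One might therefore expect the threshold for bit flips to vanish as $h$ increases to $h_c$. Weinstein and Garratt~\cite{WG1} predicted that it stays bounded away from zero. Their argument uses the replica trick and a perturbative renormalization group. In~\cite{WG2}, they support the prediction by numerical simulations of a decoder, and they prove its counterparts for phase flips, whose anyons do not condense, and for a ferromagnetic analogue of the code.

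A similar phenomenon is known for measurements of the {\em deformed toric code}~\cite{CC}, whose wave function is the square root of a classical Ising weight. It was found in~\cite{PGN,NJ}. For Gaussian measurements it is explained by an exact replica symmetry~\cite{PPT,WDN}, which relies on the product form of the wave function and does not apply to erasures or projective measurements.

To our knowledge, no lower bound that is uniform up to $h_c$ has been proved for the toric code in a transverse field, for any independent noise that creates the condensing anyons. We give such a bound when the errors on a sparse grid of qubits are heralded. We do not settle the case where no qubit at all is heralded, see Remark~\ref{rem:gap}.

\subsection{The Ising representation of the code}
Let $|b\rangle$, $b\in\{\pm1\}^E$, be the basis in which the operators $X_e$ are diagonal. The operator $B_v$ reverses the signs of the edges at $v$, and we write $B_vb$ for the resulting configuration. Let $\Omega$ be the group of configurations whose product around each face is $1$. For $b\in\Omega$, let $\tau_1(b)$ and $\tau_2(b)$ be the products of $b$ along a horizontal and a vertical cycle, and set $\tau_3=\tau_1\tau_2$. The value $\alpha\in\{\pm1\}^2$ of $(\tau_1,\tau_2)$ splits $\Omega$ into four {\em sectors} $\Omega_\alpha$. We denote the sector $\alpha=(1,1)$ by $\Omega_+$.

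Fix $\eta^\alpha\in\Omega_\alpha$. The elements of $\Omega_\alpha$ are the configurations $b_{xy}=\eta^\alpha_{xy}\sigma_x\sigma_y$ with $\sigma\in\{\pm1\}^V$. On their span $\mathcal H_\alpha$, the operator $H$ acts as the quantum Ising Hamiltonian
\[
-\sum_{v}\sigma^{(1)}_v-h\sum_{xy\in E}\eta^\alpha_{xy}\,\sigma_x^{(3)}\sigma_y^{(3)}
\]
restricted to vectors invariant under the global spin flip~\cite{Weg}. By definition, $h_c$ is the critical point of the ground state of this model on $\Z^2$. By the Perron--Frobenius theorem, $H$ has a unique positive normalized ground state $\psi_\alpha$ in $\mathcal H_\alpha$. The {\em code} $\mathcal C_h$ is the span of these four vectors.

\subsection{Statement of the result}
Fix an integer $R\ge1$ dividing $L$. Removing the vertices with a coordinate divisible by $R$ leaves squares of $(R-1)^2$ vertices, which we call {\em cells}. An edge is {\em inner} if both its endpoints lie in a cell, and is a {\em grid edge} otherwise. The proportion of grid edges is less than $3/R$. For $0<p\le1/2$, the channel $\mathcal N_{p,R}$ acts independently on the qubits as follows:
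\begin{itemize}
\item on an inner edge, $X_e$ is applied with probability $p$, and the decoder is told nothing;
\item a grid edge is {\em flagged} with probability $2p$, in which case $X_e$ is applied with probability $1/2$; the decoder is told which edges are flagged.
\end{itemize}
If the flags are forgotten, this is the bit-flip channel of~\cite{WG1}.

The performance of a code $\mathcal C$ against a channel $\mathcal N$ is measured by
\[
\err(\mathcal C,\mathcal N)=\min_{\mathcal R}\,\max_{\Psi}\Big(1-\big\langle\Psi\big|\,(\mathcal R\mathcal N\otimes\mathrm{id})(|\Psi\rangle\langle\Psi|)\,\big|\Psi\big\rangle\Big),
\]
where $\mathcal R$ ranges over recovery channels, and $\Psi$ over unit vectors in the tensor product of $\mathcal C$ with a reference system.

\begin{theorem}\label{thm:main}
For every $h_0\in(0,h_c)$ and every $R\ge1$, there exists $p_0>0$ with the following property. For every $h\in[h_0,h_c)$, there exist $c,C>0$ such that
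\[
\err(\mathcal C_h,\mathcal N_{p,R})\le Ce^{-cL}
\]
for all $p\le p_0$ and all multiples $L$ of $R$.
\end{theorem}

The point is that $p_0$ does not depend on $h$. We make no claim about the efficiency of the recovery channel.

The proof goes as follows. The code can be recovered as soon as the environment cannot tell the four sectors apart (Lemma~\ref{lem:rec}). Without noise, the sectors have almost the same partition function for every $h<h_c$ (Lemma~\ref{lem:sectors}). The relative error is exponentially small in $L$, but at a rate which degenerates at $h_c$. Any estimate that loses a constant factor per unit of length, such as a Peierls argument, is therefore useless. We make instead three comparisons which lose no such factor.

First, the quantum state of the environment is less informative than the exact values of $b$ on a sparse random set of edges (Lemma~\ref{lem:quantum}). Second, these exact values are less informative than a very noisy copy $Y$ of the whole configuration (Proposition~\ref{prop:AG}). Third, the first Griffiths inequality survives conditioning on any value of $Y$ (Lemma~\ref{lem:pos}). This last fact gives
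\[
\E\big[\E[\tau_i\mid Y]^2\big]\le\E\big[\E[\tau_i\mid Y]\big]=\E[\tau_i],
\]
and the right-hand side involves only the four partition functions without noise.

\subsection{A corollary}
The last two comparisons remain valid at $h=h_c$, where they give the following statement.

\begin{corollary}\label{cor}
For every $h_0\in(0,h_c)$, there exists $s_0>0$ such that the following holds for all $L\ge3$, $h\in[h_0,h_c]$ and $s\le s_0$. In the ground state of the quantum Ising model on $G$, measure $\sigma^{(3)}_u\sigma^{(3)}_v$ on each edge $uv$ independently with probability $s$. Then the state after the measurement satisfies
\[
\E\Big[\langle\sigma_x^{(3)}\sigma_y^{(3)}\rangle_{\rm after}^2\Big]\le\langle\sigma_x^{(3)}\sigma_y^{(3)}\rangle_{\rm before}\qquad\text{for all }x,y\in V.
\]
\end{corollary}

Since the critical model has no long-range order~\cite{Bj}, sparse measurements do not create Edwards--Anderson order in it.

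\subsection{Some examples}

\begin{example}
For $R=1$, every edge is a grid edge. The channel $\mathcal N_{p,1}$ measures $X_e$ on a known random set of density $2p$ and discards the results.
\end{example}

\begin{example}
More generally, suppose that each qubit undergoes a measurement with Kraus operators $k_y(X_e)$, and that the outcomes $y$ are given to the decoder. Let $\gamma$ be the total variation distance between the laws $|k_y(1)|^2$ and $|k_y(-1)|^2$. One can generate $y$ from a variable $o$ which equals $b_e$ with probability $\gamma$ and is blank otherwise. The decoder can undo the phases of $k_y$, and then obtain $o$ by a second measurement, with diagonal Kraus operators $\mathbb P(o\mid y,b_e)^{1/2}$. This produces the channel $\mathcal N_{\gamma/2,1}$. By Theorem~\ref{thm:main}, all such measurements with $\gamma\le2p_0$ are corrected, uniformly in $h\in[h_0,h_c)$.
\end{example}

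\begin{example}
Let $(\mathcal G,J)$ be a locally finite planar graph with positive edge weights, invariant under $\Z^2$, whose faces are topological discs. Define $\Omega$ and its sectors on the toric graph $\mathcal G/L\Z^2$ as above. The deformed toric code $\mathcal D_\beta$ is spanned by the unit vectors
\[
\psi_\alpha\ \propto\ \sum_{b\in\Omega_\alpha}\exp\Big(\frac\beta2\sum_eJ_eb_e\Big)|b\rangle .
\]
Its transition is at the critical inverse temperature $\beta_c$ of the Ising model on $(\mathcal G,J)$, which is computed in~\cite[Theorem~1.1]{CD}. For this code, we can treat the channel $\mathcal E_s$ which erases each qubit independently with probability $s$.
\end{example}

\begin{theorem}\label{thm:deformed}
For every $\beta_0\in(0,\beta_c)$, there exists $s_0>0$ with the following property. For every $\beta\in[\beta_0,\beta_c)$, there exist $c,C>0$ such that $\err(\mathcal D_\beta,\mathcal E_s)\le Ce^{-cL}$ for all $s\le s_0$ and all $L$.
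\end{theorem}

\subsection*{Organization of the article}
Section~\ref{sec:ising} collects the facts about the Ising model that we need. Section~\ref{sec:weak} deals with classical observations of $b$. Section~\ref{sec:threshold} deals with the quantum environment and proves the three statements above.

\section{The twisted Ising model}\label{sec:ising}

We recall the space-time representation of the model, and refer to~\cite{BG} for background. For $T\ge2$, set $Z_\alpha(T)=\Tr_{\mathcal H_\alpha}e^{-TH}$. Let $\mu_T$ be the probability measure on $\Omega$ proportional to $\langle b|e^{-TH}|b\rangle$.

Consider independent trajectories $\sigma_v\colon[0,T]\to\{\pm1\}$, $v\in V$, started uniformly and flipping at rate $1$. Restrict to the event that $\sigma(T)=j\sigma(0)$ for some sign $j$, and give the trajectories the weight
\[
\exp\Big(h\int_0^T\sum_{xy\in E}\eta_{xy}^\alpha\,\sigma_x(t)\sigma_y(t)\,dt\Big).
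\]
After normalization, this defines a law for $(\alpha,j,\sigma)$. By the Feynman--Kac formula, the configuration $b_{xy}=\eta^\alpha_{xy}\sigma_x(0)\sigma_y(0)$ has law $\mu_T$. We extend the trajectories to all times by $\sigma(t+T)=j\sigma(t)$. For $h\le h_c$, they have the following two properties, with $\kappa=e^{-16h_c}/3$.
\begin{enumerate}
\item[(M)] Given $\alpha$, $j$ and the trajectories outside a set $U\subset V$, the trajectories in distinct connected components of $U$ are independent.
\item[(F)] Given $\alpha$, $j$ and all trajectories other than $\sigma_v$, the spin $\sigma_v(0)$ takes each value with probability at least $\kappa$. In particular, $\mu_T(B_vb)\ge\kappa\,\mu_T(b)$.
\end{enumerate}
Property (M) holds because the weight factorizes. For (F), condition also on $\sigma_v$ in $[1,T-1]$. Its restriction to $[-1,1]$ is then a bridge, weighted by a factor between $e^{-8h}$ and $e^{8h}$. The midpoint of the unweighted bridge takes each value with probability at least $\sinh^2(1)/\cosh(2)>1/3$.

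With $\eta=1$, the same weights define the ferromagnetic space-time Ising model on $\Z^2\times\R$. It is a limit of classical Ising models, and inherits their correlation inequalities. Let $g(x,t)$ be its two-point function between the origin and $(x,t)$.

\begin{theorem}[Bj\"ornberg--Grimmett~\cite{BG}]\label{thm:BG}
For $h<h_c$, the function $g(x,t)$ decays exponentially in $|x|+|t|$.
\end{theorem}

Let $m_n$ be the magnetization at the center of the box $\{-n,\dots,n\}^2\times[-n,n]$ with $+$ boundary conditions. In a classical ferromagnet with fields $h_y\in[0,\infty]$, the Simon--Lieb inequality~\cite{Sim,Lie}, in the form given in~\cite{DT}, bounds $\langle\sigma_0\rangle$ by $\sum_y\tanh(h_y)\langle\sigma_0\sigma_y\rangle_0$, where $\langle\cdot\rangle_0$ is the state without fields. In the limit, this gives
\[
m_n\le\sum_{|x|_\infty\le n}\big(g(x,n)+g(x,-n)\big)+2h\sum_{|x|_\infty=n}\int_{-n}^ng(x,t)\,dt .
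\]
Hence $m_n$ decays exponentially when $h<h_c$.

\begin{lemma}\label{lem:sectors}
For $h<h_c$, there is a number $\delta=\delta(h,L)$, exponentially small in $L$, such that for all $i$ and $\alpha$,
\[
|\mu_L(\tau_i)|\le\delta\qquad\text{and}\qquad\big\|\mu_L(\,\cdot\mid\Omega_\alpha)-\psi_\alpha^2\big\|_1\le2\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $L\ge12$. Let $n=\lfloor L/4\rfloor$, $T\ge L$ and $e=xy$. Condition on $\alpha$, on $j$ and on the trajectories outside the space-time box of radius $n+1$ centered at $(x,0)$. After reversing some spins, $\eta^\alpha$ equals $1$ on all edges meeting this box. The conditional law is thus that of the ferromagnetic model with some boundary conditions.

Couple it monotonically with the model with $+$ boundary conditions. The two configurations disagree at $(x,0)$ with probability at most $m_n$, and the same holds at $(y,0)$. Hence $\mu_T(b_e\mid\Omega_\alpha)$ is within $4m_n$ of a number which depends neither on $\alpha$ nor on $T$. Since $m_n$ increases with $h$, the same bound holds for all smaller fields.

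We now integrate the identity
\[
\frac{\partial}{\partial h}\,\frac1T\log Z_\alpha(T)=\sum_{e\in E}\mu_T(b_e\mid\Omega_\alpha).
\]
At $h=0$, the number $Z_\alpha(T)$ lies between $e^{TL^2}$ and $(2\cosh T)^{L^2}$. We obtain, for all $\alpha,\alpha'$ and all $T,T'\ge L$,
\[
\Big|\frac1T\log Z_\alpha(T)-\frac1{T'}\log Z_{\alpha'}(T')\Big|\le16hL^2m_n+Le^{-2L}=:\frac\delta L .
\]
Taking $T=T'=L$ gives $Z_\alpha(L)\le e^\delta Z_{\alpha'}(L)$, so that $|\mu_L(\tau_i)|\le\tanh(\delta/2)\le\delta$. Taking $T=L$, $\alpha'=\alpha$ and $T'\to\infty$ gives $Z_\alpha(L)\le e^\delta e^{-LE_\alpha}$, where $E_\alpha$ is the energy of $\psi_\alpha$. The state $e^{-LH}/Z_\alpha(L)$ on $\mathcal H_\alpha$ therefore gives weight at least $1-\delta$ to $\psi_\alpha$. This implies the second inequality.
\end{proof}

\section{Weak observations and consequences}\label{sec:weak}

Let $b$ be a random element of $\{\pm1\}^E$ and let $\theta\in(0,1)$. Given $b$, let $(Y_e)_{e\in E}$ be independent signs with $\E[Y_e\mid b]=\theta b_e$. For a function $\tau$ of $b$ with values in $[-1,1]$, and for $\Lambda,\Gamma\subset E$, set
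\[
Q(\Lambda,\Gamma)=\E\Big[\E[\tau\mid b_\Lambda,Y_\Gamma]^2\Big],\qquad Q(\Lambda)=Q(\Lambda,\emptyset).
\]
This quantity is increasing in $\Lambda$ and in $\Gamma$. It is the $\chi^2$-type measure of information used to compare channels in~\cite{MP,AB}. Let $\Lambda_s$ denote a random set containing each edge independently with probability $s$. The goal of this section is the following bound.

\begin{theorem}\label{thm:classical}
For every $h_0\in(0,h_c)$, there exists $s_0>0$ such that the following holds for $h\in[h_0,h_c]$, $T\ge2$ and $s\le s_0$. Let $\tau=\prod_{e\in\gamma}b_e$ for some $\gamma\subset E$. If $b$ has law $\mu_T$, then
\[
\E\,Q(\Lambda_s)\le\E[\tau]+2L^2\,2^{-L}.
\]
If $b$ has law $\mu_T(\,\cdot\mid\Omega_+)$, the last term can be omitted.
\end{theorem}

We start with a positivity statement. Its proof is an induction in the style of the Lov\'asz local lemma~\cite{SS}. A related positivity result for binary Markov fields is due to Hajek and Berger~\cite{HB}.

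\begin{lemma}\label{lem:pos}
Let $h\ge h_0>0$ and $\theta=\tanh(h_0)/(40e^4)$. If $t_e\in[-\theta,\theta]$ for all $e$, then the operator $\prod_e(1+t_eX_e)\,e^{-H}$ has positive entries in the basis in which the operators $Z_e$ are diagonal.
\end{lemma}

\begin{proof}
Fix two basis vectors $z,z'\in\{\pm1\}^E$. Under $\mathbf E$, let $\omega_e\colon[0,1]\to\{\pm1\}$ be independent trajectories started from $z'_e$ and flipping at rate $h$. Call $e$ {\em good} if $\omega_e(1)=z_e$, and {\em bad} otherwise. Set $f_e=1$ in the first case and $f_e=t_e$ in the second. By the Feynman--Kac formula, the entry $(z,z')$ equals $e^{h|E|}\,\mathbf E[W\prod_ef_e]$, where
\[
W=\prod_{v\in V}W_v,\qquad W_v=\exp\int_0^1\prod_{e\ni v}\omega_e(t)\,dt\in[e^{-1},e].
\]
For $S\subset E$, let $\mathbf E_S$ denote integration over the trajectories in $S$. Set $I_S=\mathbf E_S[W\prod_{e\in S}f_e]$, which is a function of the remaining trajectories. For $e\in S$, we have $I_S=I^+_{S,e}+t_eI^-_{S,e}$, where
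\[
I^+_{S,e}=\mathbf E_e\big[\one_{e\text{ good}}\,I_{S\setminus e}\big],\qquad I^-_{S,e}=\mathbf E_e\big[\one_{e\text{ bad}}\,I_{S\setminus e}\big].
\]
We prove by induction on $|S|$ that, whatever the trajectories outside $S$,
\begin{equation}\label{eq:induction}
I_S>0\qquad\text{and}\qquad\tfrac{19}{20}\,I^+_{S,e}\le I_S\le\tfrac{21}{20}\,I^+_{S,e}\quad\text{for all }e\in S.
\end{equation}
The case $S=E$ gives the lemma, and the case $S=\emptyset$ is clear.

Let $e=xy\in S$ and $S'=S\setminus e$. Let $e_1,\dots,e_k$ be the edges of $S'$ which share a vertex with $e$, so that $k\le6$. For $0\le i\le k$, set
\[
J_i=\mathbf E_{\{e_1,\dots,e_i\}}\big[\one_{e_1,\dots,e_i\text{ good}}\;I_{S'\setminus\{e_1,\dots,e_i\}}\big].
\]
Then $J_0=I_{S'}$. By the induction hypothesis, each $J_i$ is positive and each ratio $J_{i-1}/J_i$ lies in $[\frac{19}{20},\frac{21}{20}]$.

In $I_{S'\setminus\{e_1,\dots,e_k\}}$, the factor $W_xW_y$ involves no integrated trajectory. This quantity is therefore $W_xW_y$ times a positive function which does not depend on $\omega_e$. Hence a change of $\omega_e$ multiplies $J_k$ by at most $e^4$, and multiplies $I_{S'}$ by at most $(21/19)^6e^4\le2e^4$. The probabilities that $e$ is bad and that $e$ is good have ratio at most $\coth h_0$. It follows that
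\[
0<I^-_{S,e}\le2e^4\coth(h_0)\,I^+_{S,e}=\frac{I^+_{S,e}}{20\,\theta},
\]
which gives~\eqref{eq:induction}.
\end{proof}

An exact observation $b_e=-1$ corresponds to $t_e=-1$, and is far outside the range of this lemma. The next proposition trades such observations for weak ones. It adapts the differential inequalities of Aizenman and Grimmett~\cite{AG} to the function $Q$.

\begin{proposition}\label{prop:AG}
Let $(V,E)$ be a finite graph with degrees at most $\Delta$, let $\kappa,\theta\in(0,1)$ and let $\ell\in\{1,2,\dots,\infty\}$. Assume that the law $\mu$ of $b$ satisfies $\mu(B_vb)\ge\kappa\,\mu(b)$ for all $v$ and $b$. Assume also that the product of $b$ along any cycle of length less than $\ell$ is almost surely $1$. Then there exists $s_0>0$, depending only on $\Delta$, $\kappa$ and $\theta$, such that
\[
\E\,Q(\Lambda_{s})\le Q(\emptyset,E)+|E|\,2^{-\ell}\qquad\text{for all }s\le s_0 .
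\]
\end{proposition}

\begin{proof}
Set $\kappa_1=\kappa\big(\frac{1-\theta}{1+\theta}\big)^\Delta$, $\lambda=2/(\kappa_1\theta)^2$ and $D=6\Delta$. By the standard bound on lattice animals, at most $D^k$ connected sets of $k$ edges contain a given edge. We proceed in three steps.

\smallbreak\noindent
{\em \textsc{Step 1.} Let $K$ be a connected set of $k<\ell$ edges. If no edge of $\Lambda$ shares a vertex with $K$, and if $\Gamma\cap K=\emptyset$, then}
\begin{equation}\label{eq:local}
Q(\Lambda\cup K,\Gamma)-Q(\Lambda,\Gamma)\le\lambda^k\big(Q(\Lambda,\Gamma\cup K)-Q(\Lambda,\Gamma)\big).
\end{equation}
We work conditionally on $(b_\Lambda,Y_\Gamma)$. Let $\pi$ be the law of $b_K$, and set $u(a)=\operatorname{Cov}(\tau,\one_{b_K=a})$ for $a\in\{\pm1\}^K$.

All cycles of $K$ have length less than $\ell$. Any two possible values of $b_K$ are therefore related by flips $B_v$ at some of the vertices of $K$, of which there are at most $2k$. Such a flip does not change $b_\Lambda$, and multiplies the conditional probability of a configuration by at least $\kappa_1$. Hence $\pi\ge(\kappa_1^2/2)^k$ on its support. The conditional contribution to the left-hand side of~\eqref{eq:local} is thus
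\[
\sum_{a:\,\pi(a)>0}\frac{u(a)^2}{\pi(a)}\le(2/\kappa_1^2)^k\,\|u\|_2^2 .
\]
Let $N$ be the transition matrix from $b_K$ to $Y_K$. It is symmetric, and its smallest eigenvalue is $\theta^k$. The conditional contribution to $Q(\Lambda,\Gamma\cup K)-Q(\Lambda,\Gamma)$ is
\[
\sum_y\frac{(Nu)(y)^2}{(N\pi)(y)}\ge\|Nu\|_2^2\ge\theta^{2k}\|u\|_2^2 .
\]
Averaging over the conditioning proves~\eqref{eq:local}.

\smallbreak\noindent
{\em \textsc{Step 2.} Let $\Lambda$ and $\Gamma$ be independent copies of $\Lambda_s$ and $\Lambda_r$, and set $q(s,r)=\E\,Q(\Lambda,\Gamma)$. For $s\le1/(16\lambda D)$ and $r\in[\frac14,\frac34]$,}
\begin{equation}\label{eq:diff}
\partial_sq\le32\lambda D\,\partial_rq+|E|\,D^\ell s^{\ell-1},
\end{equation}
{\em where the last term is absent if $\ell=\infty$.}
Write $\nabla_fQ(\Lambda,\Gamma)=Q(\Lambda,\Gamma\cup f)-Q(\Lambda,\Gamma\setminus f)\ge0$. Russo's formula gives
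\[
\partial_rq=\sum_f\E\,\nabla_fQ(\Lambda,\Gamma),\qquad
\partial_sq=\sum_e\E\big[Q(\Lambda\cup e,\Gamma)-Q(\Lambda\setminus e,\Gamma)\big].
\]
Fix $e$, and let $K_e$ be the connected component of $e$ in $\Lambda\cup e$. The event $|K_e|\ge\ell$ has probability at most $D^\ell s^{\ell-1}$, and accounts for the last term in~\eqref{eq:diff}.

Suppose now that $K_e=K=\{f_1,\dots,f_k\}$ with $k<\ell$. Set $\Lambda'=\Lambda\setminus K$ and $\Gamma'=\Gamma\setminus K$. Since $Y_K$ carries no information once $b_K$ is known, $Q(\Lambda\cup e,\Gamma)=Q(\Lambda'\cup K,\Gamma')$. By monotonicity and Step~1,
\begin{align*}
Q(\Lambda\cup e,\Gamma)-Q(\Lambda\setminus e,\Gamma)&\le Q(\Lambda'\cup K,\Gamma')-Q(\Lambda',\Gamma')\\
&\le\lambda^k\sum_{i=1}^k\nabla_{f_i}Q\big(\Lambda',\Gamma'\cup\{f_1,\dots,f_{i-1}\}\big).
\end{align*}
The event $K_e=K$ implies that $K\setminus e\subset\Lambda$. The latter event has probability $s^{k-1}$ and is independent of $(\Lambda',\Gamma')$. The event that $\Lambda\cap K=\emptyset$ and $\Gamma\cap K=\{f_1,\dots,f_{i-1}\}$ is also independent of $(\Lambda',\Gamma')$, and has probability at least $8^{-k}$. The pair $(e,K)$ therefore contributes at most
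\[
s^{k-1}(8\lambda)^k\sum_{f\in K}\E\,\nabla_fQ(\Lambda,\Gamma)
\]
to $\partial_sq$. Summing over $e\in K$ and over $K$ gives at most $\partial_rq\sum_{k\ge1}k\,(8\lambda D)^ks^{k-1}\le32\lambda D\,\partial_rq$.

\smallbreak\noindent
{\em \textsc{Step 3.} Integration.}
Set $s_0=1/(64\lambda D)$. Integrating~\eqref{eq:diff} along the segment $r=\frac34-32\lambda Ds$, $0\le s\le s_0$, we find
\[
q(s_0,\tfrac14)\le q(0,\tfrac34)+|E|\,(Ds_0)^\ell\le Q(\emptyset,E)+|E|\,2^{-\ell}.
\]
For $s\le s_0$, monotonicity gives $\E\,Q(\Lambda_s)\le q(s_0,\frac14)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Take $\theta$ from Lemma~\ref{lem:pos}. Let $\Pi$ be the projection onto the span of $\Omega$ in the first case, and of $\Omega_+$ in the second. Both sets are subgroups of $\{\pm1\}^E$, so $\Pi$ is an average of products of operators $X_e$. For every $y\in\{\pm1\}^E$,
\[
\E[\tau\one_{Y=y}]=\frac{2^{-|E|}}{\Tr(\Pi e^{-TH})}\,\Tr\Big(\Pi\,\prod_{e\in\gamma}X_e\cdot\prod_{e\in E}(1+\theta y_eX_e)\,e^{-H}\cdot e^{-(T-1)H}\Big).
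\]
The three factors separated by dots have nonnegative entries in the basis of Lemma~\ref{lem:pos}. Hence $0\le\E[\tau\mid Y]\le1$, and $Q(\emptyset,E)\le\E[\tau]$. By (F), Proposition~\ref{prop:AG} applies with $\Delta=4$, and with $\ell=L$ in the first case and $\ell=\infty$ in the second.
\end{proof}

\section{The threshold}\label{sec:threshold}

We first express in our setting the principle that a code is recoverable when the environment learns nothing about it (see for instance~\cite{BO}).

\begin{lemma}\label{lem:rec}
Let $\mathcal C$ be spanned by unit vectors $\psi_\alpha\in\mathcal H_\alpha$ with real entries. Let $\mathcal N$ be a channel given by an isometry $V$ into $\mathcal B\otimes\mathcal E$, followed by the partial trace over $\mathcal E$. Assume that:
\begin{enumerate}
\item[(i)] $V\psi_\alpha\in\mathcal B_\alpha\otimes\mathcal E$ for mutually orthogonal subspaces $\mathcal B_\alpha\subset\mathcal B$;
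\item[(ii)] the reduced state of $V\psi_\alpha$ on $\mathcal E$ is $\rho_\alpha=\sum_b\psi_\alpha(b)^2\varphi(b)$, for some states $\varphi(b)$.
\end{enumerate}
If $b$ has a law $\mu$ on $\Omega$ such that $\|\mu(\,\cdot\mid\Omega_\alpha)-\psi_\alpha^2\|_1\le\eta$ for all $\alpha$, then
\[
\err(\mathcal C,\mathcal N)\le\eta+2\sum_{i=1}^3\big\|\E[\tau_i\,\varphi(b)]\big\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ denote the sum on the right-hand side, and set $\rho=\E[\varphi(b)]$. The identity $4\cdot\one_{\Omega_\alpha}=(1+\alpha_1\tau_1)(1+\alpha_2\tau_2)$ gives
\[
\big\|4\mu(\Omega_\alpha)\,\E[\varphi(b)\mid\Omega_\alpha]-\rho\big\|_1\le\Sigma.
\]
Taking the trace shows that $|4\mu(\Omega_\alpha)-1|\le\Sigma$. Hence $\|\rho_\alpha-\rho\|_1\le\eta':=\eta+2\Sigma$, and we may assume that $\eta'\le1$.

Let $\Theta\in\mathcal J\otimes\mathcal E$ be a purification of $\rho$, with $\mathcal J$ large enough. By Uhlmann's theorem and the Fuchs--van de Graaf inequality, there are isometries $U_\alpha\colon\mathcal B_\alpha\to\mathcal J$ such that $\langle\Theta|U_\alpha V\psi_\alpha\rangle\ge1-\eta'/2$. Let $U\colon\mathcal B\to\mathcal C\otimes\mathcal J$ be an isometry which maps each $v\in\mathcal B_\alpha$ to $\psi_\alpha\otimes U_\alpha v$. For a unit vector $\Psi=\sum_\alpha\psi_\alpha\otimes r_\alpha$, we get
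\[
\langle\Psi\otimes\Theta|UV\Psi\rangle=\sum_\alpha\|r_\alpha\|^2\,\langle\Theta|U_\alpha V\psi_\alpha\rangle\ge1-\eta'/2 .
\]
The recovery channel which applies $U$ and discards $\mathcal J$ therefore has error at most $\eta'$.
\end{proof}

An unheralded bit flip on $e$ leaves the environment in the state $\sqrt{1-p}\,|0\rangle+b_e\sqrt p\,|1\rangle$. The next lemma replaces observables of such states by classical estimators with the same mean. For a faithful state $\rho$, we use the Hilbert norm on operators
\[
\|O\|_\rho^2=\Tr\big(\rho^{1/2}O^*\rho^{1/2}O\big).
\]
By H\"older's inequality, it is at most the operator norm. The associated inner product is multiplicative under tensor products, a feature exploited for quantum $\chi^2$-divergences in~\cite{CL}.

\begin{lemma}\label{lem:quantum}
Let $\mathcal A$ be a subgroup of $\{\pm1\}^n$, and let $\mathcal K$ be the span of the vectors
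\[
\phi_b=\bigotimes_{i=1}^n\big(\sqrt{1-p}\,|0\rangle+b_i\sqrt p\,|1\rangle\big),\qquad b\in\mathcal A.
\]
Let $a,\ep\in(0,1)$ satisfy $(1+2\sqrt p)^n-1\le a\ep$, and let $\xi$ be a Bernoulli variable of mean $\ep$. There is a linear map $\Phi$ from operators on $\mathcal K$ to functions on $\{0,1\}\times\mathcal A$ such that:
\begin{enumerate}
\item[(i)] $\Phi(O)(0,b)$ does not depend on $b$;
\item[(ii)] for each fixed $b$, the mean of $\Phi(O)(\xi,b)$ is $\langle\phi_b|O|\phi_b\rangle$;
\item[(iii)] if $b$ is independent of $\xi$ and takes each value with probability at least $a/|\mathcal A|$, then $\E|\Phi(O)(\xi,b)|^2\le\|O\|_\rho^2$, where $\rho=\E\,|\phi_b\rangle\langle\phi_b|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,n\}$, set $P(S)=p^{|S|}(1-p)^{n-|S|}$. For a character $\chi$ of $\mathcal A$, let $P_\chi>0$ be the sum of $P(S)$ over the sets $S$ such that $\prod_{i\in S}b_i=\chi(b)$ on $\mathcal A$. Grouping the terms of $\phi_b$ accordingly, we obtain an orthonormal basis $(|\chi\rangle)$ of $\mathcal K$ in which
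\[
\phi_b=\sum_\chi\sqrt{P_\chi}\,\chi(b)\,|\chi\rangle .
\]
The uniform average of $|\phi_b\rangle\langle\phi_b|$ is the diagonal matrix $\rho_0$ with entries $P_\chi$. Define
\[
\Phi(O)(\xi,b)=\Tr(\rho_0O)+\frac\xi\ep\Big(\langle\phi_b|O|\phi_b\rangle-\Tr(\rho_0O)\Big).
\]
Properties (i) and (ii) are immediate.

To prove (iii), note that $\Phi$ maps the identity to the constant $1$, and that $\E\,\Phi(O)=\Tr(\rho O)$ is the inner product of $O$ with the identity. By Pythagoras' theorem on both sides, we may assume that $\Tr(\rho O)=0$. Then $\Phi(O)$ is centered, so that
\[
\E|\Phi(O)|^2\le\E\big|\Phi(O)-\Tr(\rho_0O)\big|^2=\frac1\ep\,\E\Big|\sum_{\chi\ne\chi'}\sqrt{P_\chi P_{\chi'}}\,\chi(b)\chi'(b)\,O_{\chi\chi'}\Big|^2 .
\]
By the Cauchy--Schwarz inequality, this is at most $\ep^{-1}\zeta\,\|O\|_{\rho_0}^2$, where
\[
\zeta=\sum_{\chi\ne\chi'}\sqrt{P_\chi P_{\chi'}}\le\Big(\sum_S\sqrt{P(S)}\Big)^2-1\le(1+2\sqrt p)^n-1\le a\ep .
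\]
Finally, $\rho\ge a\rho_0$, and hence $\rho^{1/2}\ge a^{1/2}\rho_0^{1/2}$ because the square root is operator monotone. The trace $\Tr(AO^*BO)$ is increasing in each of the positive operators $A$ and $B$. Therefore $a\|O\|_{\rho_0}^2\le\|O\|_\rho^2$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s_0$ from Theorem~\ref{thm:classical}, and set $a=\kappa^{R^2}$ and $\ep=\frac12s_0^{2R^2}$. Choose $p_0>0$ such that
\[
8Rp_0\le\ep\qquad\text{and}\qquad(1+2\sqrt{p_0})^{2R^2}-1\le a\ep .
\]
This choice depends only on $h_0$ and $R$. Let $p\le p_0$ and $h\in[h_0,h_c)$, and let $b$ have law $\mu_L$.

Fix the set $F$ of flagged edges. The channel is then given by the isometry $|b\rangle\mapsto|b\rangle\otimes\phi^F_b$, where
\[
\phi_b^F=\bigotimes_{e\text{ inner}}\big(\sqrt{1-p}\,|0\rangle+b_e\sqrt p\,|1\rangle\big)\otimes\bigotimes_{e\in F}|b_e\rangle .
\]
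Lemma~\ref{lem:rec} applies with $\mathcal B_\alpha=\mathcal H_\alpha$ and $\varphi(b)=|\phi_b^F\rangle\langle\phi_b^F|$. By Lemma~\ref{lem:sectors}, we can take $\eta=2\delta$. Let $\tau$ be one of $\tau_1,\tau_2,\tau_3$. Choose a Hermitian operator $O$ of norm at most $1$ such that
\[
\big\|\E[\tau\,\varphi(b)]\big\|_1=\E[\tau f(b)],\qquad\text{where }f(b)=\langle\phi_b^F|O|\phi_b^F\rangle .
\]

Call a cell {\em clean} if no flagged edge has an endpoint in it. Let $w$ be the restriction of $b$ to $F$ and to the inner edges of the cells which are not clean. The restriction $b_C$ of $b$ to the inner edges of a cell $C$ lies in the group $\mathcal A$ of configurations of the form $(\sigma_x\sigma_y)$, whatever the sector. Take the expectation of $O$ in the tensor factors determined by $w$, and compress the others to the space $\mathcal K$ of Lemma~\ref{lem:quantum}. We obtain an operator $O_w$ of norm at most $1$ on $\bigotimes_{C\text{ clean}}\mathcal K$, whose expectation in $\bigotimes_C\phi_{b_C}$ is $f(b)$.

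Attach to the cells independent Bernoulli variables $\xi_C$ of mean $\ep$, and define
\[
\hat f=\Big(\bigotimes_{C\text{ clean}}\Phi\Big)(O_w),
\]
evaluated at the pairs $(\xi_C,b_C)$. Let $\Lambda$ consist of $F$ and of the inner edges of the cells which are not clean or satisfy $\xi_C=1$. By Lemma~\ref{lem:quantum}(i), $\hat f$ is a function of $\xi$ and $b_\Lambda$. By Lemma~\ref{lem:quantum}(ii), $\E[\tau\hat f]=\E[\tau f]$.

To bound the second moment of $\hat f$, condition on $\alpha$, on $j$ and on the trajectories of all vertices outside the clean cells. This determines $w$. By (M), the variables $b_C$ of the clean cells are conditionally independent. By (F), each takes every value in $\mathcal A$ with probability at least $a$. Let $\rho_C$ be the conditional mean of $|\phi_{b_C}\rangle\langle\phi_{b_C}|$. A tensor product of contractions between Hilbert spaces is a contraction. By Lemma~\ref{lem:quantum}(iii), the conditional mean of $|\hat f|^2$ is therefore at most $\|O_w\|^2_{\otimes_C\rho_C}\le1$. The Cauchy--Schwarz inequality now gives
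\begin{equation}\label{eq:trace}
\big\|\E[\tau\,\varphi(b)]\big\|_1=\E\big[\E[\tau\mid\xi,b_\Lambda]\,\hat f\big]\le\big(\E_\xi\,Q(\Lambda)\big)^{1/2}.
\end{equation}

It remains to average over $F$. Partition $E$ into classes: one class for each cell, made of the at most $2R^2$ edges with an endpoint in it, and one class for each remaining edge. The intersections of $\Lambda$ with the classes are independent. The class of a cell meets $\Lambda$ with probability at most $\ep+8Rp\le s_0^{2R^2}$, and any other class does so with probability $2p\le s_0$. Hence $\Lambda$ is stochastically dominated by $\Lambda_{s_0}$.

The decoder may depend on $F$. Combining Lemma~\ref{lem:rec}, inequality~\eqref{eq:trace}, Jensen's inequality, Theorem~\ref{thm:classical} and Lemma~\ref{lem:sectors}, we conclude that
\[
\err(\mathcal C_h,\mathcal N_{p,R})\le2\delta+6\big(\delta+2L^2\,2^{-L}\big)^{1/2}.
\]
This is exponentially small in $L$.
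\end{proof}

\begin{remark}\label{rem:gap}
The grid serves to cut the unheralded part of the environment into bounded, conditionally independent pieces. The value of $p_0$ obtained above decays exponentially in $R^2$, so the proof gives nothing in the limit $R\to\infty$. The prediction of~\cite{WG1} for the channel without any flags remains open.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\gamma$ be a path from $x$ to $y$, so that $\tau=\sigma_x\sigma_y$ on $\Omega_+$. As $T\to\infty$, the measure $\mu_T(\,\cdot\mid\Omega_+)$ converges to the law of $b$ in the ground state. The measured operators and $\tau$ are all diagonal in the basis $|b\rangle$. Hence the correlation after measuring the edges of $\Lambda$ is $\E[\tau\mid b_\Lambda]$. The result follows by letting $T\to\infty$ in the second case of Theorem~\ref{thm:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deformed}]
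Let $\mu$ be the measure on $\Omega$ proportional to $\exp(\beta\sum_eJ_eb_e)$, so that $\mu(\,\cdot\mid\Omega_\alpha)=\psi_\alpha^2$. It satisfies the assumptions of Proposition~\ref{prop:AG} with $\kappa=\exp(-2\beta_c\Delta\max_eJ_e)$ and with $\ell$ proportional to $L$.

Take $\theta=\tanh(\beta_0\min_eJ_e)$. For each sign $y_e$, the function $(1+\theta y_eb_e)e^{\beta J_eb_e}$ is then an affine function of $b_e$ with nonnegative coefficients. The sum of a monomial over the group $\Omega$ is nonnegative. Hence $\E[\tau_i\mid Y]\ge0$, and $Q(\emptyset,E)\le\E[\tau_i]$ for $\tau=\tau_i$.

For $\beta<\beta_c$, the spin correlations on $\mathcal G$ decay exponentially (\cite{ABF}, see~\cite[Section~4]{CD} for doubly periodic graphs). By the Simon--Lieb inequality, so does the magnetization at the center of a ball with $+$ boundary conditions. Integrating in $\beta$ as in the proof of Lemma~\ref{lem:sectors} shows that $\E[\tau_i]$ is exponentially small in $L$. By Proposition~\ref{prop:AG}, the same is true of $\E\,Q(\Lambda_s)$ for $s\le s_0$, where $s_0$ does not depend on $\beta$.

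Now let $\Lambda$ be the set of erased edges, whose qubits are handed to the environment. Let $\Omega^\Lambda$ be the group of elements of $\Omega$ which equal $1$ outside $\Lambda$. If $\Omega^\Lambda\not\subset\Omega_+$, then the edges dual to $\Lambda$ contain a non-contractible cycle. The dual graph has bounded degrees, so after decreasing $s_0$, this has exponentially small probability. Otherwise, the sector of $b$ is determined by its values outside $\Lambda$, which gives assumption (i) of Lemma~\ref{lem:rec}.

Since the amplitudes of $\psi_\alpha$ factorize over the edges, assumption (ii) holds with $\varphi(b)$ the projection onto the vector
\[
\sum_{a\in b_\Lambda\Omega^\Lambda}\exp\Big(\frac\beta2\sum_{e\in\Lambda}J_ea_e\Big)|a\rangle .
\]
This state depends only on $b_\Lambda$. Therefore $\|\E[\tau_i\varphi(b)]\|_1\le\E\big|\E[\tau_i\mid b_\Lambda]\big|\le Q(\Lambda)^{1/2}$. We conclude by applying Lemma~\ref{lem:rec} with $\eta=0$ and averaging over $\Lambda$.
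\end{proof}

\end{document}
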